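\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rocks}{\textsc{Rocks}\xspace}
\newcommand{\MS}{Mina\v{r}\'{\i}k and Sgall\xspace}

\title{Speed-Robust Scheduling with Rocks\\ \Large Between the Golden Ratio and $11/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, jobs are packed into $m$ bags before the speeds of $m$ machines are known. Afterwards, each bag is placed on a machine as a whole. The robustness factor compares the resulting makespan with that of an optimal schedule of the individual jobs. For arbitrary job sizes, Eberle et al.\ achieved the factor $2-\frac1m$, and it has been open whether any constant below $2$ is possible. We give a polynomial-time algorithm that is $\frac{11}{6}$-robust for every $m$. We also raise the lower bound from $\frac{e}{e-1}\approx1.582$ to the golden ratio $\varphi\approx1.618$. Thus, arbitrary jobs are strictly harder than both infinitesimal and equal-size jobs. For instances with at most $\frac53m-1$ jobs, we give a $\varphi$-robust algorithm, and no smaller constant is possible for this class.
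\end{abstract}

\section{Introduction}

Work often has to be divided into packages before anyone knows the machines that will process it. A division that suits equally fast machines can be poor when one machine turns out to be much faster than the rest. Speed-robust scheduling, introduced by Eberle, Hoeksma, Megow, N\"olke, Schewior, and Simon~\cite{EHMNSS}, measures the price of this early commitment.

The input consists of $n$ jobs with sizes $p_1\ge\dots\ge p_n>0$ and a number $m$ of machines. An \emph{algorithm} partitions the jobs into $m$ \emph{bags}, some of which may be empty. The size of a bag is the total size of its jobs. Then speeds $s_1,\dots,s_m\ge0$, not all zero, are revealed, and the bags are assigned to the machines so as to minimize the makespan. A machine of speed $s_i>0$ needs time $a/s_i$ for a bag of size $a$, and a machine of speed $0$ cannot be used. The algorithm is \emph{$\rho$-robust} if this makespan never exceeds $\rho$ times the optimal makespan of the individual jobs under the same speeds. All algorithms in this paper are deterministic. As in~\cite{EHMNSS}, infinitesimal jobs are called \emph{sand}, equal-size jobs \emph{bricks}, and arbitrary jobs \emph{rocks}.

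The model goes back to Stein and Zhong~\cite{SZ}, who considered speeds in $\{0,1\}$ and proved that the best factor for rocks then lies between $\frac43$ and $\frac53$. For general speeds, Eberle et al.~\cite{EHMNSS} determined the optimal factor for sand, which increases to $\frac e{e-1}$ as $m$ grows. They obtained the factor $1.8$ for bricks and showed that the rule Longest Processing Time first (LPT) is $(2-\frac1m)$-robust for rocks. \MS~\cite{MS} improved the factor for bricks to $1.6$. They also obtained $\frac e{e-1}+\delta$ when no job exceeds $\delta$ times the average bag size, and they named a $(2-\varepsilon)$-robust algorithm for rocks as the main open problem in the model. Other work concerns predicted speeds~\cite{BOSW}, a random number of machines~\cite{BEKSW}, and the total completion time~\cite{BMW}. To our knowledge, the best bounds for rocks that are independent of $m$ have remained $\frac e{e-1}$ and $2$.

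\subsection*{Our Contribution}

Our main result is an $\frac{11}6$-robust algorithm for arbitrary jobs and speeds (Theorem~\ref{thm:main}). It solves the open problem from~\cite{MS} and improves on $2-\frac1m$ for every $m\ge7$.

The results for sand and bricks suggest that $\frac e{e-1}$ might be the right answer for rocks as well. We show that it is not. Two job sizes suffice to force a factor that tends to
\[
 \varphi=\frac{1+\sqrt5}2\approx1.618
\]
as $m$ grows (Theorem~\ref{thm:lower}). This exceeds the upper bound of $1.6$ for bricks. For instances with at most $\frac53m-1$ jobs of arbitrary sizes, we match the constant $\varphi$ (Theorem~\ref{thm:few}). We do not determine the optimal constant for an unrestricted number of jobs. Table~\ref{tab:results} gives an overview.

Our algorithms rely on two reasons why a bag finds room on some machine. The first is the pigeonhole principle: among any $m+1$ jobs, two share a machine in the optimal schedule. For bricks, such counting underlies the algorithm \textsc{BuildOdd} of~\cite{EHMNSS} and the coin argument of~\cite{MS}. We extend it to unequal sizes. The second reason is that the machines have much unused capacity in total. This argument appears in the analysis of LPT in~\cite{EHMNSS}, and we use it in the form given in~\cite{MS}. Our main step is to combine the two. We first build some large bags that are justified by counting. Then we insert the remaining jobs one by one wherever the capacity argument permits. If a job could not be inserted anywhere, the bags would already hold more than the total size of all jobs.

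\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{Earlier work}&\multicolumn{2}{c}{This paper}\\
\cmidrule{2-5}
 &Lower bound&Upper bound&Lower bound&Upper bound\\
\midrule
Rocks&$\frac e{e-1}$ \cite{EHMNSS}&$2$ \cite{EHMNSS}&$\varphi$ (Thm.~\ref{thm:lower})&$\frac{11}6$ (Thm.~\ref{thm:main})\\
Rocks, $n\le\frac53m-1$&--&$2$ \cite{EHMNSS}&\multicolumn{2}{c}{$\varphi$ (Thms.~\ref{thm:lower} and~\ref{thm:few})}\\
Bricks&$\frac e{e-1}$ \cite{EHMNSS}&$1.6$ \cite{MS}&&\\
Sand&\multicolumn{2}{c}{$\frac e{e-1}$ \cite{EHMNSS}}&&\\
\bottomrule
\end{tabular}
\caption{Bounds on the best robustness factor that is valid for all $m$, for general speeds.}
\label{tab:results}
\end{table}

\section{Speed-Robust Scheduling with Few Jobs}\label{sec:few}

In this section, we show that the golden ratio is the best constant for instances with at most $\frac53m-1$ jobs. We use the identities $1+1/\varphi=\varphi$ and $2+1/\varphi=\varphi^2$.

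The lower bound needs two speed configurations. The first rules out very large bags. The second has a single fast machine, like the configurations used for sand in~\cite{EHMNSS}, and limits the total size of the moderately large bags.

\begin{theorem}\label{thm:lower}
Let $1\le k\le m$. On the instance with $m$ jobs of size $1$ and $k$ jobs of size $1/\varphi$, no algorithm has a robustness factor less than $\varphi k/(k+\varphi)$.
\end{theorem}

\begin{proof}
Fix a partition into $m$ bags. Suppose first that some bag has size at least $\varphi^2$. Give $k$ machines speed $\varphi$ and the others speed $1$. The optimal makespan is $1$, and this bag takes time at least $\varphi$ on every machine.

Now suppose that all bags are smaller than $\varphi^2$. Give one machine speed $1+k/\varphi$ and the others speed $1$. Again, the optimal makespan is $1$. Call a bag \emph{large} if its size is at least $\varphi$. A large bag on a machine of speed $1$ causes a makespan of at least $\varphi$. We may therefore assume that all large bags are on the fast machine.

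Define the \emph{excess} of a bag with $\alpha$ jobs of size $1$ and $\beta$ jobs of size $1/\varphi$ as $2\alpha+\beta-2$. The excesses of the $m$ bags sum to $k$. If a bag is not large, then either $(\alpha,\beta)=(1,0)$, or $\alpha=0$ and $\beta\le2$. Its excess is thus at most $0$. No bag has excess $3$ or more, since its size would be at least
\[
 \min\{3,\ 2+1/\varphi,\ 1+3/\varphi,\ 5/\varphi\}=\varphi^2 .
\]
A bag of excess $\eta\le2$ has size at least $\alpha+\beta/2=1+\eta/2\ge\eta$. Hence the large bags have total size at least $k$, and the makespan is at least $k/(1+k/\varphi)=\varphi k/(k+\varphi)$.
\end{proof}

For $k=m$, the bound exceeds $1.6$ as soon as $m\ge144$. For $k=\lfloor 2m/3\rfloor-1$, the instance has at most $\frac53m-1$ jobs, and the bound still tends to $\varphi$.

For the upper bounds in this paper, we assume $m\ge2$ and $n>m$. Otherwise, a single bag or one bag per job is optimal. We add dummy jobs with $p_j=0$ for $j>n$ whenever convenient. Given the speeds, we fix an optimal schedule of the jobs. The \emph{capacity} of a machine is $\rho$ times the total size of its jobs in this schedule. We say that a set of bags \emph{fits} if, for every choice of speeds, it can be assigned to the machines within these capacities. An algorithm whose bags always fit is $\rho$-robust.

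We reserve capacity through a sequence of \emph{requests}. A request is either \emph{single}, with weight $1$, or \emph{double}, with weight $2$. Its \emph{offset} $Z$ is the total weight of the requests before it. Its \emph{value} is
\[
 p_{Z+1}\ \text{ if it is single},\qquad 2p_{m+Z+1}\ \text{ if it is double}.
\]
A request \emph{covers} a bag if the size of the bag is at most $\rho$ times the value of the request.

\begin{lemma}\label{lem:requests}
A set of bags fits if its bags are covered by distinct requests of one sequence.
\end{lemma}

\begin{proof}
We go through the requests in order and mark as many new jobs as the weight of the request. So exactly $Z$ jobs are marked when we reach a request with offset $Z$. If it is single, we mark an unmarked job among $1,\dots,Z+1$. If it is double, at least $m+1$ of the jobs $1,\dots,m+Z+1$ are unmarked. Two of them share a machine in the optimal schedule, and we mark these two.

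In both cases, the newly marked jobs lie on one machine, and their total size is at least the value of the request. We put the bag of the request, if it has one, on that machine. As no job is marked twice, all capacities are respected.
\end{proof}

\begin{theorem}\label{thm:few}
There is a $\varphi$-robust algorithm for speed-robust scheduling with $n\le\frac53m-1$ jobs.
\end{theorem}

\begin{proof}
Let $\rho=\varphi$. Starting with $k=1$, repeat the following step while $k\le n-m$.
\begin{itemize}
\item If $p_{m+k}\le p_k/\varphi$, form the bag $\{k,m+k\}$, issue a single request for it, and increase $k$ by $1$.
\item Otherwise, call the four jobs $k,k+1,m+k,m+k+1$ a \emph{block}, issue a double request for it, and increase $k$ by $2$.
\end{itemize}
The request issued at index $k$ has offset $k-1$. In the first case, it has value $p_k$ and covers its bag. In the second case, it has value $2p_{m+k}$.

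Let $K\le n-m+1$ be the total weight of these requests, and let $t\le K/2$ be the number of blocks. By the assumption on $n$, we have $K+t\le\frac32(n-m+1)\le m$. We continue the sequence with single requests of values $p_{K+1},\dots,p_{m+t}$. Each job $h\in\{K+t+1,\dots,m\}$ forms a bag by itself and takes the request with offset $h-1$, whose value is $p_h$.

Now consider the $i$-th block, and let $k\ge i$ be its first job. We add the job $h=K+i$ to the block and pack the five jobs into three bags. We have the double request of the block and the two single requests of values $p_h$ and $p_{m+i}$ at our disposal. The order of the jobs and the definition of a block give
\[
 p_{m+k}\le p_{m+i}\le p_h\le p_{k+1}\le p_k<\varphi\, p_{m+k}.
\]
In particular, either single request covers any one of the bags $\{k\}$, $\{k+1\}$, and $\{h\}$.

If $p_h\le2p_{m+k}/\varphi$, we form the bags $\{h,m+k,m+k+1\}$, $\{k\}$, and $\{k+1\}$. The first has size at most $2(1+1/\varphi)p_{m+k}=2\varphi\,p_{m+k}$, so the double request covers it. The single requests cover the other two.

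Otherwise, we form the bags $\{k,k+1\}$, $\{m+k,m+k+1\}$, and $\{h\}$. The double request covers the first. The second has size at most $2p_{m+k}<\varphi\,p_h$ and is covered by the request of value $p_h$. The remaining request covers the third.

In total, we have formed $(K-2t)+(m-K-t)+3t=m$ bags. They contain all jobs, and they fit by Lemma~\ref{lem:requests}.
\end{proof}

\section{Speed-Robust Scheduling with Any Number of Jobs}\label{sec:general}

We now drop the restriction on $n$ and prove our main result.

\begin{theorem}\label{thm:main}
For every $m\ge1$, there is an $\frac{11}6$-robust algorithm for speed-robust scheduling with arbitrary jobs and speeds. It computes its bags in polynomial time.
\end{theorem}

Throughout this section, $\rho=\frac{11}6$. We scale the jobs so that their total size is $12m$. The machines then have total capacity $22m$, which is $10m$ more than the jobs need.

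\subsection{Light and Heavy Bags}

Consider $m$ bags of sizes $a_1,\dots,a_m$ that contain some or all of the jobs. Let
\[
 V(x)=\sum_{i\,:\,a_i<x}a_i .
\]
This function is bounded, non-decreasing, and left-continuous. Hence there is a largest number $\ell$ such that
\begin{equation}\label{eq:level}
 (m-1)x\le10m+V(x)
\end{equation}
holds for all $x\in[0,\ell]$. We call $\ell$ the \emph{level} and note that $\ell\ge10$. A bag is \emph{light} if its size is at most $\ell$, and \emph{heavy} otherwise. Inequality~\eqref{eq:level} fails at points $x>\ell$ arbitrarily close to $\ell$, and $V(x)$ counts every light bag at such points. Therefore,
\begin{equation}\label{eq:lightvolume}
 \sum_{i\,:\,a_i\le\ell}a_i\le(m-1)\ell-10m .
\end{equation}

Light bags need no reservation. The proof is the greedy argument of \MS~\cite{MS}, started after the heavy bags have been placed.

\begin{lemma}\label{lem:light}
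If the set of heavy bags fits, then the set of all bags fits.
\end{lemma}

\begin{proof}
Assign the heavy bags first, and then take the light bags in non-increasing order of size. When we reach a bag of size $a$, the assigned bags have total size at most $12m-a-V(a)$. By~\eqref{eq:level}, the unused capacity is at least $10m+V(a)+a\ge ma$. So one of the $m$ machines has room for the bag.
\end{proof}

Next, we describe when a light bag may grow. We call a number $x$ \emph{tight} if
\[
 V(x)\le m(x-10).
\]
Every tight number is at least $10$, and $22$ is always tight. The set of tight numbers is closed because $V$ is non-decreasing and left-continuous. A bag of size $a$ \emph{accepts} a job of size $q$ if the bag is light and the interval $(a,a+q]$ contains no tight number.

\begin{lemma}\label{lem:insert}
If a job is added to a bag that accepts it, then all light bags, including this one, stay light.
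\end{lemma}

\begin{proof}
Let $a$ and $q$ be the sizes of the bag and the job, and let $V'$ be the function $V$ after the insertion. For $x\notin(a,a+q]$, we have $V'(x)\ge V(x)$. A number $x\in(a,a+q]$ was not tight, so
\[
 10m+V'(x)=10m+V(x)-a>mx-a>(m-1)x .
\]
Since $a\le\ell$, the new level is at least $\max\{\ell,a+q\}$.
\end{proof}

\subsection{The Algorithm}

The algorithm \rocks keeps the jobs $m+1,\dots,n$ in a \emph{queue}, in this order, and removes a job from the queue when it is packed. The letter $j$ always denotes the current first job of the queue. If the queue is empty, then $j>n$ and $p_j=0$.

\medskip\noindent\textbf{Phase 1: Large jobs.} Set $k=1$. While $k\le m$ and $p_k>10$, perform one of the following steps.
\begin{itemize}
\item[(a)] If $p_j\le\frac56p_k$, open a bag with job $k$. Move jobs from the front of the queue into it until the queue is empty or the next job would raise its size above $\frac{11}6p_k$. Issue a single request for this bag and increase $k$ by $1$.
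\item[(b)] If $p_j>\frac56p_k$, open the two bags $\{k,k+1,j\}$ and $\{j+1\}$. Issue a double request for the first of them and increase $k$ by $2$.
\end{itemize}
If the loop ends with $k=m+1$, issue single requests for the bags that have none, in the order in which they were opened, and stop. Otherwise, open one bag for each of the jobs $k,\dots,m$. In this case $p_m\le10$, so every bag without a request consists of one job of size at most $10$.

\medskip\noindent\textbf{Phase 2: Triples.} While there is a bag without a request whose size $a$ satisfies
\begin{equation}\label{eq:triple}
 10-p_j<a\le\tfrac53p_j ,
\end{equation}
add the jobs $j$ and $j+1$ to one such bag and issue a double request for it. Note that~\eqref{eq:triple} implies $p_j>\frac{15}4$.

\medskip\noindent\textbf{Phase 3: Remaining jobs.} While the queue is not empty, add job $j$ to any bag that accepts it. If there is no such bag, the algorithm is \emph{stuck}.

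\medskip
We first check that Phase~1 is well defined and opens exactly $m$ bags.

\begin{lemma}\label{lem:phase1}
Phase~1 has the following properties.
\begin{enumerate}
\item[(i)] If a job of size $q$ is still in the queue after a step, then the bag that received a request in this step has size more than $10+\max\{q,\frac{25}6\}$.
\item[(ii)] Step~(b) never occurs with $k=m$. If the loop ends with $k=m+1$, then the queue is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In step~(a), let $d$ be the total size taken from the queue. At least one job is taken, so $d$ is at least the size of every job left in the queue. The next job was too large to be added, which gives $2d>\frac56p_k>\frac{25}3$. The bag has size $p_k+d$, and the claim follows. In step~(b), we have $p_{k+1}\ge p_j\ge q$ and $p_j>\frac{25}3$. The first bag thus has size more than $10+2p_j$, which proves the claim and is also more than $24$.

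(ii) By these bounds, the bags opened in a step have average size more than $12$ whenever the queue is not empty after the step. As the jobs have total size $12m$, the loop cannot end with $k=m+1$ and a non-empty queue. If step~(b) occurred with $k=m$, the $m-1$ earlier bags would have total size at least $12(m-1)$. The unpacked jobs $m$ and $j$ would add more than $12$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sound}
If \rocks does not get stuck, then it packs all jobs into $m$ bags that fit. Moreover, at any time in Phase~3, every heavy bag has a request and has not changed during that phase.
\end{lemma}

\begin{proof}
We show that each request covers its bag when it is issued. In the loop of Phase~1, the offset is always $k-1$. So the request in step~(a) has value $p_k$ and covers its bag.

As long as the queue is not empty, each request comes with the removal of at least as many jobs from the queue as its weight. Hence a step that issues a double request with offset $Z$ starts with $j\ge m+Z+1$. The request then has value at least $2p_j$ and covers any bag of size at most $\frac{11}3p_j$. The bag in step~(b) has size at most $2p_k+p_j<\frac{17}5p_j<\frac{11}3p_j$. A bag built in Phase~2 has size at most $\frac53p_j+2p_j=\frac{11}3p_j$.

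Suppose that the algorithm stops after Phase~1. Then all jobs are packed by Lemma~\ref{lem:phase1}. The $i$-th request issued after the loop has offset $m+i-1$ and value $p_{m+i}$. Its bag stems from the $i$-th execution of step~(b) and consists of one job with index at least $m+2i$. So all bags are covered, and they fit by Lemma~\ref{lem:requests}.

Otherwise, the bags without a request have size at most $10$ when Phase~3 begins, so they are light. By Lemma~\ref{lem:insert}, a bag that is heavy at some time in Phase~3 has been heavy since the beginning of the phase. It therefore has a request and has not accepted any job. The heavy bags thus fit by Lemma~\ref{lem:requests}, and all bags fit by Lemma~\ref{lem:light}.
\end{proof}

\subsection{Packing All Jobs}\label{sec:all}

It remains to show that \rocks never gets stuck. We first describe the bags in such a situation.

\begin{lemma}\label{lem:stuck}
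Suppose that \rocks is stuck at a job of size $q$. Let $g=\max\{q,\frac{15}4\}$ and $C=10+g$.
\begin{enumerate}
\item[(i)] For every bag of size $a<C$, the interval $(a,a+g]$ contains a tight number.
\item[(ii)] We have $g<6$, and every bag has size at least $\frac53g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every packed job has size at least $q$, and no bag is empty.

(i) For a light bag, the claim holds because the bag does not accept the job. Heavy bags have a request by Lemma~\ref{lem:sound}. A bag that received its request in Phase~1 has size at least $C$ by Lemma~\ref{lem:phase1}. A bag that received the jobs $j$ and $j+1$ in Phase~2 has size more than $10+p_{j+1}\ge10+q$ by~\eqref{eq:triple}. If another step of Phase~2 followed, then also $p_{j+1}\ge p_{j+2}>\frac{15}4$, and the size is at least $C$.

So at most one heavy bag is smaller than $C$, namely the last one built in Phase~2. If it exists, its size $a$ satisfies $10\le\ell<a<C$, and~\eqref{eq:lightvolume} yields
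\[
 V(C)\le(m-1)\ell-10m+a<m(C-10).
\]
Thus $C$ is tight, and it lies in $(a,a+g]$.

(ii) A bag with at least two jobs has size at least $2q$. This includes every bag with a request, since the queue has never been empty. Now consider a bag with one job. It has no request, so its size $a$ is at most $10$ and it is light. Hence there is a tight number $x\in(a,a+q]$. From $m(x-10)\ge V(x)\ge a>0$, we get $a+q>10$. Let $q'\ge q$ be the size of the first job in the queue at the end of Phase~2. Then $a>10-q'$. As~\eqref{eq:triple} failed at that time, we must have $a>\frac53q'\ge\frac53q$.

The smallest bag size $w$ is less than $12$. We have shown that $2q\le w<12$ or $\frac53q<w\le10$. In both cases $q<6$ and $w\ge\frac53q$, which proves the claim if $g=q$. Otherwise $g=\frac{15}4$. Since $w<12<C$, part~(i) gives a tight number that is at most $w+g$. Hence $w\ge10-g=\frac{25}4=\frac53g$.
\end{proof}

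Each tight number limits the total size of the bags below it. We use three tight numbers to bound the number of bags, which leads to the following inequality. Its elementary proof is in Appendix~\ref{app:inequality}.

\begin{lemma}\label{lem:inequality}
Let $\frac{15}4\le g\le6$, $\frac53g\le u\le10$, and $C=10+g$. If $10\le x_1\le u+g$ and $x_1\le x_2\le C\le x_3\le x_2+g$, then
\[
 F:=\frac{x_1-10}{u}+\frac{x_2-x_1}{x_1}+\frac{x_3-x_2}{x_2}+\frac{22-x_3}{x_3}\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \rocks gets stuck, and let $g$ and $C$ be as in Lemma~\ref{lem:stuck}. The total size $A$ of the bags is less than $12m$, because a job is still unpacked. Let $w$ be the smallest bag size and $u=\min\{w,10\}$. Lemma~\ref{lem:stuck}(ii) gives $\frac53g\le u\le10$.

There is a tight number $x_1\in[10,u+g]$. For $w<10$, this follows from Lemma~\ref{lem:stuck}(i). For $w\ge10$, we have $V(10)=0$ and take $x_1=10$. Note that $x_1\le C<22$. As the tight numbers form a closed set that contains $x_1$ and $22$, there are a largest tight number $x_2\le C$ and a smallest tight number $x_3\ge C$.

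We claim that $x_3\le x_2+g$. If $x_2=C$, then $x_3=C$ as well. If $x_2<C$, then some bag has size exactly $x_2$. Otherwise, $V$ would be constant near $x_2$, and slightly larger numbers would be tight too. Lemma~\ref{lem:stuck}(i) now gives a tight number in $(x_2,x_2+g]$. This number is at least $x_3$, which proves the claim.

We split the bags by size at $x_1$, $x_2$, and $x_3$. The bags in the four groups have size at least $u$, $x_1$, $x_2$, and $x_3$, respectively. Counting them gives
\[
 m\le\frac{V(x_1)}{u}+\frac{V(x_2)-V(x_1)}{x_1}+\frac{V(x_3)-V(x_2)}{x_2}+\frac{A-V(x_3)}{x_3}.
\]
Since $u\le x_1\le x_2\le x_3$, each $V(x_i)$ has a non-negative coefficient on the right-hand side. We may thus substitute $V(x_i)\le m(x_i-10)$ and $A<12m$. This yields $m<mF$, contradicting Lemma~\ref{lem:inequality}.

So \rocks never gets stuck, and it is $\frac{11}6$-robust by Lemma~\ref{lem:sound}. It performs $O(n)$ steps. In each step, the level and the tight numbers, which form at most $m+1$ intervals, can be read off the sorted bag sizes. The running time is therefore polynomial.
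\end{proof}

\section{Concluding Remarks}

We have shown that the best robustness factor for rocks that is valid for all $m$ lies between $\varphi$ and $\frac{11}6$. An optimal schedule enters only the analysis. If the bags are assigned by the approximation scheme of Hochbaum and Shmoys~\cite{HS}, then both stages run in polynomial time, and the factor is $\frac{11}6+\varepsilon$ for any fixed $\varepsilon>0$.

The main remaining question is whether $\varphi$ can be attained on all instances. An instance that rules this out must have more than $\frac53m-1$ jobs by Theorem~\ref{thm:few}. By the results of~\cite{MS}, it must also have at least two job sizes and a job larger than $\varphi-\frac e{e-1}\approx0.036$ times the average bag size.

One source of loss in \rocks is that a bag never grows while it is heavy, even if it is barely above the level. To avoid this, one would like to place the largest bags by the capacity argument first and serve the requests afterwards. However, those bags may then use up the capacity on which the requests rely. A version of Lemma~\ref{lem:requests} that allows both orders seems a natural next step.

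\begin{thebibliography}{9}

\bibitem{BOSW}
E.~Balkanski, T.~Ou, C.~Stein, and H.-T.~Wei.
Scheduling with speed predictions.
arXiv:2205.01247, 2022.

\bibitem{BEKSW}
M.~Buchem, F.~Eberle, H.~K.~Kasuya Rosado, K.~Schewior, and A.~Wiese.
Scheduling on a stochastic number of machines.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, pages 14:1--14:15, 2024.

\bibitem{BMW}
M.~Buchem, N.~Megow, and M.~Weber.
Speed-robust scheduling for total completion time.
arXiv:2611.20795, 2026.

\bibitem{EHMNSS}
F.~Eberle, R.~Hoeksma, N.~Megow, L.~N\"olke, K.~Schewior, and B.~Simon.
Speed-robust scheduling: sand, bricks, and rocks.
\emph{Mathematical Programming}, 197:1009--1048, 2023. arXiv:2011.05181.

\bibitem{HS}
D.~S.~Hochbaum and D.~B.~Shmoys.
A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach.
\emph{SIAM Journal on Computing}, 17(3):539--551, 1988.

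\bibitem{MS}
J.~Mina\v{r}\'{\i}k and J.~Sgall.
Speed-robust scheduling revisited.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, pages 8:1--8:20, 2024. arXiv:2407.11670.

\bibitem{SZ}
C.~Stein and M.~Zhong.
Scheduling when you do not know the number of machines.
\emph{ACM Transactions on Algorithms}, 16(1), 2020.

\end{thebibliography}

\appendix

\section{Proof for Section~\ref{sec:all} -- Packing All Jobs}\label{app:inequality}

\begin{proof}[Proof of Lemma~\ref{lem:inequality}]
We eliminate $x_3$, $x_2$, and $x_1$ in turn, using that a convex function on a closed interval is maximal at an endpoint. Define
\[
 F_1(x)=\frac{x-10}u+\frac Cx+\frac{22}C-2,\qquad
 F_2(x)=\frac{x-10}u+\frac gx+\frac{22}{x+g}-1 .
\]
As $F$ is convex in $x_3$, we may assume $x_3=C$ or $x_3=x_2+g$. After either substitution, $F$ is convex in $x_2$, so we may also assume $x_2\in\{x_1,C\}$. If $x_3=C$, both choices of $x_2$ give $F=F_1(x_1)$. If $x_3=x_2+g$, then $x_2=x_1$ gives $F=F_2(x_1)$, and $x_2=C$ gives
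\[
 F=F_1(x_1)-\frac{g\,(22-C-g)}{C\,(C+g)}\le F_1(x_1),
\]
because $C+g=10+2g\le22$. Both $F_1$ and $F_2$ are convex. It therefore suffices to bound them at $x=10$ and at $x=u+g$.

\medskip\noindent\textbf{The values $F_1(10)$ and $F_2(10)$.} Since $\frac{55}4\le C\le16$, we have
\[
 F_1(10)=F_2(10)=\frac C{10}+\frac{22}C-2=1-\frac{5-(C-15)^2}{10\,C}<1 .
\]

\medskip\noindent\textbf{The value $F_1(u+g)$.} We have
\[
 1-F_1(u+g)=\frac{2(g-1)}{g+10}-\frac{g\,(2u+g-10)}{u\,(u+g)}=\frac{Q(u)}{u\,(u+g)(g+10)},
\]
where
\[
 Q(u)=2(g-1)u^2-22gu+g(100-g^2).
\]
The discriminant of $Q$ is $-4g\,h(g)$ with $h(g)=2(g-1)(100-g^2)-121g$. The function $h$ is concave on $[\frac{15}4,\frac92]$, and $h(\frac{15}4)=\frac{605}{32}$ and $h(\frac92)=\frac{55}4$ are positive. So $Q(u)>0$ whenever $g\le\frac92$.

For $g\ge\frac92$ and $u\ge\frac53g$, we have $Q'(u)=4(g-1)u-22g\ge(\frac{70}3-22)g>0$. Hence
\[
 Q(u)\ge Q\bigl(\tfrac53g\bigr)=\frac g9\,\bigl(41g^2-380g+900\bigr)>0,
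\]
where the last inequality holds because $380^2<4\cdot41\cdot900$.

\medskip\noindent\textbf{The value $F_2(u+g)$.} Let $r=u/g$, so that $\frac53\le r\le\frac83$. Using $r^2-r-1=(r-2)^2+3r-5\ge3r-5$, we obtain
\[
 1-F_2(u+g)=\frac{r^2-r-1}{r(r+1)}-\frac{4(3r-5)}{g\,r(r+2)}
 \ge\frac{3r-5}r\left(\frac1{r+1}-\frac4{g(r+2)}\right).
\]
The first factor is non-negative. So is the second, since $g(r+2)\ge\frac{15}4(r+2)\ge4(r+1)$ for all $r\le14$. This completes the proof.
\end{proof}

\end{document}
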